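\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the multi-plank theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balitskiy's multi-plank theorem gives a lower bound for the total inradius of a family of multi-planks covering a convex set in $\mathbb{R}^n$. Its original proof brings the multi-planks to a common center by an approximate construction in $\mathbb{R}^{n+1}$ and then passes to a limit. We prove the theorem in full generality without leaving $\mathbb{R}^n$ and without approximation: an uncovered point is found by maximizing one quadratic function on a finite set.

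A variant of the argument proves the inequalities that interpolate between the theorems of Bang and Kadets, using neither multi-planks nor contact points of inscribed balls.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a nonempty convex set $K$ in the Euclidean space $\mathbb{R}^n$, write $w(K)$ for its minimal width and $r(K)$ for its inradius, the supremum of the radii of balls inside $K$. Neither quantity can be saved on by breaking $K$ into convex pieces.

\begin{theorem}[Th.~Bang~\cite{bang}]
\label{thm:bang}
Convex sets with $K \subset C_1 \cup \ldots \cup C_N$ satisfy $\sum_i w(C_i) \ge w(K)$.
\end{theorem}

\begin{theorem}[V.~Kadets~\cite{kadets}]
\label{thm:kadets}
Convex sets with $K \subset C_1 \cup \ldots \cup C_N$ satisfy $\sum_i r(C_i) \ge r(K)$.
\end{theorem}

Balitskiy~\cite{balitskiy} placed these two statements at the ends of a scale. Below, $K \vert L$ is the orthogonal projection of $K$ to a subspace $L$, and $r(\,\cdot\,;L)$ is the inradius computed within $L$.

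\begin{definition}
\label{def:inrad}
For $1 \le k \le n$, the \emph{upper} and \emph{lower intrinsic inradii} of $K$ are
\[
r^{(k)}(K) = \inf_{L} \, r(K \vert L; L), \qquad
r_{(k)}(K) = \inf_{L} \sup_{y \in L^\bot} r(K \cap (L+y); L+y),
\]
with $L$ ranging over all linear subspaces of dimension $k$.
\end{definition}

Both radii equal $w(K)/2$ for $k=1$ and $r(K)$ for $k=n$. We need just one property of $r_{(k)}$, which is immediate from the definition:
\begin{equation}
\label{eq:fit}
\text{every closed $k$-dimensional ball of radius less than $r_{(k)}(K)$ has a translate in $K$.}
\end{equation}

\begin{theorem}[A.~Balitskiy~{\cite[Theorem~1.4]{balitskiy}}]
\label{thm:subadditivity}
Let $1 \le k \le n$. Convex sets with $K \subset C_1 \cup \ldots \cup C_N$ satisfy
\[
\sum_{i=1}^N r^{(k)}(C_i) \ge r_{(k)}(K).
\]
\end{theorem}

In~\cite{balitskiy} this is a consequence of the main result there, the \emph{multi-plank theorem} (Theorem~\ref{thm:main} below), which concerns coverings by certain sets that need not be convex. The purpose of this note is to give a short proof of that result.

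The proof in~\cite{balitskiy}, the only one we know of, is quick when all the multi-planks are centered at one point: take the element of a suitable Minkowski sum that is farthest from this point. Most of the work goes into reducing to that case, along the lines of Bogn\'ar~\cite{bognar}. One truncates $K$, forms a cone over it in $\mathbb{R}^{n+1}$, covers oblique cylinders over the truncated multi-planks by slightly larger multi-planks centered at the apex, and sends the apex to infinity, relying on the Hausdorff continuity of $r_{(k)}$. We remove the entire reduction. For arbitrary centers $c_1, \ldots, c_N$, it is enough to maximize
\begin{equation}
\label{eq:idea}
|v_1 + \ldots + v_N|^2 - 2 \sum_{i=1}^N \langle c_i, v_i \rangle.
\end{equation}
As a function of $v_i$ alone, this is the squared distance from $v_1 + \ldots + v_N$ to $c_i$, plus a constant. So the farthest-point argument runs for all the centers at once.

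Functions of this kind have a long history. For ordinary planks, \eqref{eq:idea} is the function behind Bang's lemma~\cite{bang} (see also Fenchel~\cite{fenchel} and Ball~\cite{ball}), and Bakaev and Polyanskii~\cite[Section~2.1]{bp} recently used it to study partial plank coverings. Closest to our argument is Ambrus's generalization~\cite{ambrus} of the lemmas of Bang and Kadets, which allows arbitrary centers and finite sets of vectors. Its conclusion is too weak to exclude a point from a multi-plank; see Remark~\ref{rem:ambrus}. Our contribution is the observation that a maximizer of~\eqref{eq:idea} avoids every multi-plank directly by definition.

Section~\ref{sec:plank} recalls what a multi-plank is. Section~\ref{sec:main} contains the proof of the multi-plank theorem, then an independent proof of Theorem~\ref{thm:subadditivity} by the same method, and a few remarks. The proofs use no results from the papers cited above.

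\section{Multi-planks}
\label{sec:plank}

\begin{definition}[{\cite[Definition~2.1]{balitskiy}}]
\label{def:multiplank}
Take a finite set $V \subset \mathbb{R}^n$ with at least two points whose smallest enclosing ball has center $0$, and let $r(V) > 0$ be the radius of this ball. Put
\[
P(V) = \left\{ z \in \mathbb{R}^n ~\middle\vert~ \text{for every } v \in V \text{ there is } w \in V \text{ with } |z| < |z - v + w| \right\}.
\]
The sets $c + P(V)$ and $c + \overline{P(V)}$, for $c \in \mathbb{R}^n$, are the open and closed \emph{multi-planks} with \emph{center} $c$ and \emph{generating set} $V$. Their \emph{inradius} is $r(V)$, and their \emph{rank} is the affine dimension of $V$.
\end{definition}

\begin{example}
For $V = \{u, -u\}$ we get the ordinary plank $\{z \mid |\langle z, u \rangle| < |u|^2\}$, of rank $1$ and inradius $|u|$.
\end{example}

\begin{example}
\label{ex:cross}
For $V = \{\pm e_1, \pm e_2\} \subset \mathbb{R}^2$, the condition in the definition fails at $v = e_1$ exactly when $z_1 \ge 1 + |z_2|$. By symmetry, $P(V)$ is the diagonal cross $\bigl| |z_1| - |z_2| \bigr| < 1$. It has rank $2$ and inradius $1$.
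\end{example}

\section{Multi-plank theorem}
\label{sec:main}

\begin{theorem}[A.~Balitskiy~{\cite[Theorem~3.1]{balitskiy}}]
\label{thm:main}
Let $1 \le k \le n$, and let $P_1, \ldots, P_N$ be multi-planks in $\mathbb{R}^n$, open or closed, of rank at most $k$ and with generating sets $V_1, \ldots, V_N$. Every convex set $K \subset P_1 \cup \ldots \cup P_N$ satisfies
\[
\sum_{i=1}^N r(V_i) \ge r_{(k)}(K).
\]
\end{theorem}

\begin{proof}
Put $r_i = r(V_i)$ and $r = \sum_i r_i$. Suppose that $r < r_{(k)}(K)$, and fix $\lambda > 1$ with $\lambda r < r_{(k)}(K)$.

\textbf{Step 1.} The set $V_i$ lies in a $k$-flat and in a closed ball of radius $r_i$, hence in a closed $k$-dimensional ball of radius $r_i$. By~\eqref{eq:fit}, $K$ contains a translate of $(\lambda r / r_i) V_i$. Averaging these $N$ inclusions with the weights $r_i / r$, we find that the convex set $K$ contains a translate of $\lambda (V_1 + \ldots + V_N)$. After translating $K$ together with its covering, we may assume that
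\[
\lambda (V_1 + \ldots + V_N) \subset K.
\]

\textbf{Step 2.} Let $c_i$ be the center of $P_i$. Choose $v_1 \in V_1, \ldots, v_N \in V_N$ to maximize
\[
|x|^2 - 2 \lambda \sum_{i=1}^N \langle c_i, v_i \rangle, \qquad \text{where } x = \lambda (v_1 + \ldots + v_N) \in K.
\]
Fix $i$ and put $z = x - c_i$. Replacing $v_i$ by any other point $w = v_i + d$ of $V_i$ adds $2 \lambda \langle z, d \rangle + \lambda^2 |d|^2$ to this expression, so $2 \langle z, d \rangle + \lambda |d|^2 \le 0$. As $\lambda > 1$ and $d \ne 0$, we get $2 \langle z, d \rangle + |d|^2 < 0$, that is,
\[
|z - v_i + w| < |z| \qquad \text{for all } w \in V_i \setminus \{v_i\}.
\]
These finitely many strict inequalities remain true in a neighborhood of $z$. By Definition~\ref{def:multiplank} with $v = v_i$, this neighborhood misses $P(V_i)$. Thus $x \notin c_i + \overline{P(V_i)}$ for every $i$, and the point $x \in K$ is not covered, a contradiction.
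\end{proof}

Step~1 is the usual placement of the Bang set, as in~\cite[Step~2.1]{balitskiy}. The factor $\lambda$ serves only to include closed multi-planks.

To deduce Theorem~\ref{thm:subadditivity} from Theorem~\ref{thm:main}, one has to enclose each $C_i$ in a multi-plank. In~\cite[Lemma~2.5]{balitskiy} this is done by finding an optimal projection, a largest ball in it, and a system of contact points surrounding the center of the ball. All this can be skipped if we let $v_i$ range over a whole sphere and replace $\langle c_i, v_i \rangle$ in~\eqref{eq:idea} by the support function of $C_i$.

\begin{proof}[Proof of Theorem~\ref{thm:subadditivity}]
If the inequality fails, there are $k$-dimensional subspaces $L_i$ and numbers $r_i > r(C_i \vert L_i; L_i)$ with $\sum_i r_i < r_{(k)}(K)$. Let $V_i$ be the sphere of radius $r_i$ about the origin in $L_i$. By the argument of Step~1 with $\lambda = 1$, we may assume that $V_1 + \ldots + V_N \subset K$. Intersect all the $C_i$ with a ball that contains this sum and meets each of them. They still cover the sum, we still have $r_i > r(C_i \vert L_i; L_i)$, and the support functions $h_i(v) = \sup_{p \in C_i} \langle p, v \rangle$ are now finite and continuous.

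By compactness, we can choose $v_1 \in V_1, \ldots, v_N \in V_N$ to maximize
\[
|x|^2 - 2 \sum_{i=1}^N h_i(v_i), \qquad \text{where } x = v_1 + \ldots + v_N.
\]
Take $i$ with $x \in C_i$, and put $y = x - v_i$. All points $w \in V_i$ have the same norm, so maximality gives
\[
h_i(w) - \langle y, w \rangle \ge h_i(v_i) - \langle y, v_i \rangle \ge \langle x - y, v_i \rangle = r_i^2 \qquad \text{for all } w \in V_i.
\]
In other words, within $L_i$ the support function of $C_i \vert L_i$ is at least that of the ball of radius $r_i$ about $y \vert L_i$. Hence the closure of $C_i \vert L_i$ contains this ball. A convex set has the same interior as its closure, so $r(C_i \vert L_i; L_i) \ge r_i$, a contradiction.
\end{proof}

\begin{remark}
\label{rem:ambrus}
Ambrus~\cite[Corollary~1]{ambrus} proves the following. Given points $c_i$ and finite sets $V_i$ whose convex hulls contain the origin, one can pick $v_i \in V_i$ so that $x = \sum_i v_i$ satisfies $\langle x - c_i, v_i \rangle \ge |v_i|^2$ for all $i$. He maximizes~\eqref{eq:idea} with the terms $|v_i|^2$ removed and then averages the resulting inequalities over $V_i$. This puts $x$ beyond one hyperplane for each $i$, which is what a convex set calls for. It is not enough for a multi-plank: the point $z = (1,1)$ satisfies $\langle z, e_1 \rangle \ge |e_1|^2$ and lies in the cross of Example~\ref{ex:cross}. In Step~2 we keep the terms $|v_i|^2$ and do not average.
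\end{remark}

\begin{remark}
Different ranks can be weighted separately. If multi-planks of ranks $k_1, \ldots, k_N$ cover a convex body $K$, then
\[
\sum_{i=1}^N \frac{r(V_i)}{r_{(k_i)}(K)} \ge 1.
\]
Indeed, otherwise there are positive numbers $\rho_i < r_{(k_i)}(K)$ and $\lambda > 1$ with $\lambda \sum_i r_i / \rho_i = 1$, where $r_i = r(V_i)$. In Step~1, place a translate of $(\rho_i / r_i) V_i$ in $K$ and average with the weights $\lambda r_i / \rho_i$. Step~2 is unchanged.
\end{remark}

\begin{remark}
Step~2 depends on the fact that $|x - c|^2 - |x|^2$ is affine in $x$. For this reason the proof does not extend the normed version of the theorem, established for centered multi-planks in~\cite[Section~5]{balitskiy}, to arbitrary centers.
\end{remark}

\end{document}
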